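\documentclass[a4paper,10pt]{article}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Zm}{\mathbb{Z}/\ell^m}
\newcommand{\GA}{G(\mathbb{A}^{\Sigma})}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\bs}{\backslash}
\newcommand{\RPsi}{R\Psi^{\mathrm{an}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[subsection]
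\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of the product formula\\ for moduli spaces of bounded global \textit{G}-shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reprove Neupert's description of the Newton strata in moduli spaces of global $G$-shtukas by Rapoport--Zink spaces and Igusa varieties, and the resulting formula in $\ell$-adic cohomology. The theory of slope filtrations is replaced by an estimate on coefficients of Laurent series, and the formula is read off from the \v{C}ech complex of a single \'etale cover.
\end{abstract}

\section*{Introduction}
Over a function field the role of a Shimura variety is taken by a moduli space of bounded global $G$-shtukas, whose cohomology is the geometric source of Langlands parameters \cite{Laf}. Harris and Taylor \cite{HT} and Mantovan \cite{Man} studied the cohomology of Shimura varieties by splitting each Newton stratum into a local and a global factor, and Neupert \cite{Neu} carried this over to shtukas. This article gives a short proof of his two main theorems. It uses no result of \cite{Neu}.

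We first recall the objects involved. Let $C$ be a curve and $G$ a connected reductive group over $\Fq$, and fix characteristic places $c_1,\dots,c_n$ of $C$. Let $\cX_U$ be the moduli stack of bounded global $G$-shtukas of level $U$ over the completion $\cO=E[[\zeta_1,\dots,\zeta_n]]$ of $C^n$ at $(c_i)_i$, and let $X_U$ be its special fiber. Completing a global shtuka at all $c_i$ gives a local shtuka. Fix a local shtuka $\cG_b$ over the finite field $E$, with group of self-quasi-isogenies $J_b$. It determines three spaces:
\begin{itemize}
\item the Newton stratum $\cN^b_U\subset X_U$, where the local shtuka is quasi-isogenous to $\cG_b$;
\item the reduced Rapoport--Zink space $M_b$ of bounded local shtukas with a quasi-isogeny to $\cG_b$;
\item the perfect Igusa variety $\Ig^b_U$ of global shtukas with an isomorphism of the local shtuka to $\cG_b$.
\end{itemize}
Here $J_b$ and $M_b$ are the products over $i$ of the groups and spaces in \cite{Neu}. Write $\sharp$ for perfection. Exchanging the local part of a global shtuka gives the uniformization morphism
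\[\pi: M_b^\sharp\times \Ig^b_U\longrightarrow X_U^\sharp .\]

\begin{maintheorem}\label{main1}
a) The morphism $\pi$ factors through $\cN_U^{b\,\sharp}$ and maps onto it. Its geometric fibers over this stratum are $J_b$-torsors.\\
b) The morphism $\pi$ is a limit of surjections onto $\cN_U^{b\,\sharp}$ which are alternately \'etale and finite. They are defined on products of open, respectively closed, subschemes exhausting $M_b^\sharp$ with Igusa varieties $\Ig^b_{U,d}$ of finite level.
\end{maintheorem}

By Beauville--Laszlo gluing, the source of $\pi$ is the space of quasi-isogenies from the universal local shtuka to $\cG_b$. We take this point of view from Caraiani and Scholze \cite[\S4.3]{CS}; the gluing of shtukas is due to Arasteh Rad and Hartl \cite{AH}. The difficulty is then to see that such quasi-isogenies exist pro-\'etale locally. This is known by now. Hamacher and Kim \cite[\S2]{HK} prove it over normal bases by constructing Frobenius-stable lattices and splitting off one slope at a time, with methods of Zink and Oort--Zink \cite{OZ}. They deduce Tate's extension theorem from it, and they report independent work of Sempliner on the product structure. For arbitrary perfect bases see \cite[Theorem I.2.1]{FS} and \cite[\S3]{Zhu25}.

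We argue in the opposite direction. Tate's theorem over a valuation ring is proved directly, by watching how the coefficients of a quasi-isogeny grow under Frobenius. This gives a quasi-isogeny over an integral cover, and the descent theory of \cite{SGA1} does the rest. No lattice or slope filtration is constructed and no normality is needed. Igusa varieties of finite level are simply quotients of $\Ig^b_U$, so the complete slope divisions, Iwahori-type structures and truncated isomorphisms of \cite[\S4]{Neu} disappear as well. As far as we know, this proof of Tate's theorem is new.

The second theorem concerns the action of $\GA\times\Gamma_E$ on cohomology, where $\mathbb{A}^\Sigma$ denotes the adeles away from the $c_i$ and $\Gamma_E$ is the absolute Galois group of $E$. Let $\bar\eta$ be a geometric generic point of $C^n$, $\cH(J_b)$ the Hecke algebra, and $\RPsi$ the nearby cycles of a formal model.

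\begin{maintheorem}\label{main2}
Suppose that the connected components of the moduli stack without level structure are proper over $\cO$. Then there is a canonical identification of virtual $\GA\times\Gamma_E$-representations between
\[\sum_i(-1)^i\varinjlim_U H^i_c(\cX_{U,\bar\eta},\Ql)\]
and
\[\sum_{b}\sum_{a,e,f}(-1)^{a+e+f}\,\Tor_a^{\cH(J_b)}\Bigl(H^e_c(M_b,\RPsi\Ql),\ \varinjlim_U\varinjlim_d H^f_c(\Ig^b_{U,d},\RPsi\Ql)\Bigr),\]
where $b$ runs over the Newton strata. Moreover, both complexes $\RPsi\Ql$ are the constant sheaf $\Ql$.
\end{maintheorem}

The last assertion is not in \cite{Neu}, and it is what makes the proof short. It follows from Varshavsky's local model argument \cite[Theorem 2.20]{Var}, which was adapted to Rapoport--Zink spaces in \cite{AR}. Once it is known, there is no need to lift $\pi$ to formal schemes or adic spaces. What remains is a Hochschild--Serre spectral sequence of the kind introduced by Mantovan. We obtain it directly with $\Ql$-coefficients and without properness. The recent approach to such formulas through Igusa stacks (\cite{DHKZ} for Shimura varieties, \cite{LH} for shtukas) gives more, since it also sees level structures at the characteristic places. It rests on v-stacks and their sheaf theory, which play no role here.

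Three points in the statement given in \cite{Neu} need an interpretation. Nearby cycles are taken along an arc in $\Spec\cO$, and the arc does not matter (Section \ref{sec:nearby}). The formal Igusa variety is the constant deformation, because the definition in \cite{Neu}, read literally, can have empty generic fiber (Remark \ref{rem:formalIg}). Finally, the representations need not have finite length, so we prove the identity in a strong form, by finite filtrations and cancellation of graded pieces (Section \ref{sec:final}).

The article is organized as follows. Section \ref{sec:local} contains the local argument. Section \ref{sec:global} introduces the moduli spaces, states what we quote about them, and identifies the source of $\pi$. Main Theorem \ref{main1} is proved in Section \ref{sec:cover}. Section \ref{sec:formal} computes the nearby cycles, and Section \ref{sec:cohom} proves Main Theorem \ref{main2}.

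\section{Notations}
The following data are kept throughout.
\begin{itemize}
\item $k$ is an algebraic closure of $\Fq$, and $\ell$ is a prime not dividing $q$.
\item $C$ is a smooth projective geometrically connected curve and $G$ a connected reductive group, both over $\Fq$.
\item $c_1,\dots,c_n\in C(k)$ lie over distinct closed points, as is implicit in \cite{Neu}. The set of these closed points is $\Sigma$, the product of their residue fields is $\kappa$, and $z$ denotes a uniformizer at each of them.
\item $E=\mathbb{F}_{q^s}\subset k$ is a field over which the $c_i$ and the bounds are defined and which satisfies Assumption \ref{ass:b}. It is called $E'$ in \cite{Neu}. We put $\Gamma_E=\Gal(k/E)$.
\item $\cO=E[[\zeta_1,\dots,\zeta_n]]$, where $\zeta_i$ is the value of $z$ on the $i$-th characteristic place.
\item $H=\Res_{\kappa/\Fq}G$, with a fixed closed embedding $H\subset SL_r$ over $\Fq$. Its loop groups are $LH(A)=H(A((z)))$ and $L^+H(A)=H(A[[z]])$. Working with $H$ treats all places at once.
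\item $\sigma$ is the $q$-Frobenius of the coefficient ring $A$. It fixes $C$ and $z$. We put $\tau=\sigma^s$.
\item $Y^\sharp$ is the perfection of $Y$. It has the same \'etale site as $Y$, and a universal homeomorphism between perfect schemes is an isomorphism \cite[Theorem 3.7, Lemma 3.8]{BS}.
\end{itemize}

\section{Local \textit{G}-shtukas}\label{sec:local}
After trivializing torsors, a quasi-isogeny of local shtukas is a solution $g$ of $g^{-1}b\sigma(g)=h$. This section studies that equation, first for $h=b$, then over valuation rings, and finally over schemes of finite type.

\subsection{Self-quasi-isogenies}
\begin{definition}
a) A \emph{local shtuka} over an $E$-algebra $A$ is an $H$-torsor $\cG$ on $\Spec A[[z]]$ with an isomorphism $\varphi:\sigma^*\cG\to\cG$ over $A((z))$. A \emph{quasi-isogeny} is an isomorphism over $A((z))$ compatible with $\varphi$. For $h\in LH(A)$, let $\cG_h$ be the trivial torsor with $\varphi=h\sigma$.\\
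b) An element $b\in LH(E)$ is \emph{decent} if $b\,\sigma(b)\cdots\sigma^{s-1}(b)=\nu(z)$ for a cocharacter $\nu$ of $H$ over $E((z))$.
\end{definition}

As $H$ is smooth, every local shtuka is of the form $\cG_h$ \'etale locally on $\Spec A$. Fix a decent $b$, and give
\[J=J_b=\{\gamma\in LH(k)\mid \gamma^{-1}b\sigma(\gamma)=b\}\]
the $z$-adic topology. If $h=g^{-1}b\sigma(g)$, then for all $N\geq 1$
\begin{equation}\label{eq:iterate}
h_N:=h\,\sigma(h)\cdots\sigma^{sN-1}(h)=g^{-1}\,\nu(z)^N\,\tau^N(g).
\end{equation}
In the next two proofs we write matrices in a basis of $E((z))^r$ in which $\nu(z)=\diag(z^{a_1},\dots,z^{a_r})$ with $a_1\le\dots\le a_r$. In this basis $\tau$ still raises all coefficients to the power $q^s$.

\begin{lemma}\label{lem:aut}
We have $J\subset LH(E)$. For a reduced $E$-algebra $A$, the solutions $g\in LH(A)$ of $g^{-1}b\sigma(g)=b$ are the continuous maps $\Spec A\to J$.
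\end{lemma}

\begin{proof}
By \eqref{eq:iterate} the entries of $g$ satisfy $\tau(g_{ij})=z^{a_j-a_i}g_{ij}$. Since $A$ is reduced, $\tau$ preserves the $z$-order. So $g_{ij}=0$ unless $a_i=a_j$, and hence $\tau(g)=g$. The elements of $A$ fixed by $\tau$ are the locally constant functions with values in $E$. Thus $g$ is a continuous map to $LH(E)$, with values in $J$. Conversely, a continuous map on the quasi-compact space $\Spec A$ has bounded poles and locally constant coefficients, so it defines an element of $LH(A)$.
\end{proof}

In particular $K_0=J\cap L^+H(k)$ is profinite. Its open normal subgroups $K_d=\{\gamma\in K_0\mid\gamma\equiv1\bmod z^d\}$ form a basis of neighborhoods of $1$ in $J$.

\subsection{Tate's theorem over valuation rings}
\begin{proposition}\label{prop:tate}
Let $\Omega\supset E$ be a field with a non-archimedean absolute value, and let $V$ be its valuation ring. Let $g\in LH(\Omega)$. Assume that $h=g^{-1}b\sigma(g)$ lies in $LH(V)$ and that its reduction is $\bar h=g_0^{-1}b\sigma(g_0)$ for some $g_0$ over the residue field. Then $g\in LH(V)$.
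\end{proposition}

\begin{proof}
Call a matrix over $\Omega((z))$ \emph{integral} if all its coefficients lie in $V$. Call a sequence $(x_N)$ of such matrices \emph{bounded} if the pole orders are bounded and, for each fixed $j$, the coefficients of $z^j$ are bounded in absolute value. Multiplication by a fixed matrix preserves boundedness, because each coefficient of the product is a fixed finite linear combination of coefficients of $x_N$. Clearly
\begin{equation}\label{eq:crit}
x\text{ is integral}\iff(\tau^N(x))_N\text{ is bounded}.
\end{equation}

Let $m$ be an index with $a_m<a_{m+1}$ or $m=r$, and put $\alpha=a_1+\dots+a_m$. Let $u$ be the first column of $\bigwedge^m g^{-1}$ and $w$ the first row of $\bigwedge^m g$, so that $wu=1$. The first diagonal entry of $\bigwedge^m\nu(z)$ is $z^\alpha$, and all others are higher powers of $z$. Hence \eqref{eq:iterate} gives
\begin{equation}\label{eq:rankone}
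z^{-N\alpha}\textstyle\bigwedge^m h_N=u\,\tau^N(w)+O(z^{N-N_0})
\end{equation}
with $N_0$ independent of $N$. The left side is integral. Therefore
\begin{equation}\label{eq:eventually}
\text{each fixed coefficient of }u\,\tau^N(w)\text{ lies in $V$ for all large }N.
\end{equation}

\noindent\textbf{Claim 1:} $w$ is integral.\\
The sequence $u\,\tau^N(w)$ is bounded by \eqref{eq:eventually}. So is $w\cdot u\,\tau^N(w)=\tau^N(w)$. Apply \eqref{eq:crit}.

\smallskip\noindent\textbf{Claim 2:} Some coefficient of $w$ has absolute value $1$.\\
Otherwise each coefficient of $u\,\tau^N(w)$ tends to $0$. By \eqref{eq:rankone}, each fixed coefficient of $z^{-N\alpha}\bigwedge^m\bar h_N$ then vanishes for large $N$. But \eqref{eq:rankone} also holds for $\bar h$, with nonzero vectors $u_0,w_0$ formed from $g_0$. So for large $N$ this matrix has the constant $z$-order $\operatorname{ord}u_0+\operatorname{ord}w_0$, a contradiction.

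\smallskip\noindent\textbf{Claim 3:} $u$ is integral.\\
Suppose that an entry $\sum x_lz^l$ of $u$ is not integral, and let $i$ be minimal with $|x_i|>1$. Choose an entry $\sum y_lz^l$ of $w$ as in Claim 2, and let $j$ be minimal with $|y_j|=1$. One of the coefficients of $u\,\tau^N(w)$ is the finite sum
\[\sum_l x_{i+j-l}\,y_l^{\,q^{sN}}.\]
The terms with $l<j$ tend to $0$, those with $l>j$ lie in $V$, and the term with $l=j$ has absolute value $|x_i|>1$. This contradicts \eqref{eq:eventually}.

\smallskip\noindent\textbf{Claim 4:} $g$ is integral.\\
For the standard representation $W$ there is a $GL_r$-equivariant contraction $\bigwedge^mW\otimes\bigwedge^mW^\vee\to W\otimes W^\vee$, defined over $\mathbb{Z}$. It sends $u\otimes w$ to $g^{-1}\diag(1_m,0)\,g$, as one checks by equivariance from the case $g=1$. So this matrix is integral, for every $m$ as above. Taking differences, $g^{-1}\varepsilon g$ is integral for the projector $\varepsilon$ onto any eigenspace of $\nu(z)$. If $z^a$ is the eigenvalue, then by \eqref{eq:iterate}
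\[z^{-Na}\,(g^{-1}\varepsilon g)\,h_N=g^{-1}\,\tau^N(\varepsilon g).\]
The left side is integral and the right side has bounded poles, so this sequence is bounded. Multiplying by $g$ and using \eqref{eq:crit} shows that $\varepsilon g$ is integral. Now sum over all $\varepsilon$.

\smallskip
Since $H$ is closed in $SL_r$, Claim 4 says that $g\in LH(V)$.
\end{proof}

\begin{remark}
The statement is the equal characteristic form of a theorem of Tate and Berthelot, cf.\ \cite[\S2.7]{Neu}. Passing to the exterior power at a break point is a device familiar from Katz \cite{Katz}.
\end{remark}

\subsection{The torsor of quasi-isogenies}
Let $S=\Spec A$ be reduced and of finite type over $E$, and let $h\in LH(A)$ be $\sigma$-conjugate to $b$ at every geometric point. For a perfect $A$-algebra $B$ put
\[T_h(B)=\{g\in LH(B)\mid g^{-1}b\sigma(g)=h\}.\]
This is the sheaf of quasi-isogenies $\cG_h\to\cG_b$, and $J$ acts on it from the left. By a $K_0$-torsor we mean a limit of finite \'etale $K_0/K_d$-torsors.

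\begin{theorem}\label{thm:torsor}
\'Etale locally on $S$ there are a $K_0$-torsor $P\to S^\sharp$ and a $J$-equivariant isomorphism $J\times^{K_0}P\cong T_h$.
\end{theorem}

\begin{proof}
\textbf{Claim 1:} There are a perfect scheme $S^+$, integral and surjective over $S$, and an element $g\in T_h(S^+)$.\\
Treating the irreducible components separately, we may assume that $A$ is a domain. Let $\Omega$ be an algebraic closure of its fraction field, let $A^+$ be the integral closure of $A$ in $\Omega$, and choose $g\in T_h(\Omega)$. Let $x\in\Omega\setminus A^+$. The normalization of $A$ in the finite extension generated by $x$ is a noetherian normal domain not containing $x$. So one of its discrete valuations is negative on $x$. Extend this valuation to $\Omega$. The residue field is then algebraically closed, so Proposition \ref{prop:tate} applies, and $x$ is not a coefficient of $g$. Hence $g\in LH(A^+)$.

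\smallskip
By Lemma \ref{lem:aut}, the formula $\delta(x,y)=g(x)g(y)^{-1}$ defines a continuous cocycle $\delta:S^+\times_SS^+\to J$.

\smallskip\noindent\textbf{Claim 2:} \'Etale locally on $S$ we can choose $g$ such that $\delta$ takes values in $K_0$.\\
Fix $\xi\in S(k)$, let $F$ be the fiber of $S^+$ over $\xi$, and pick $x_0\in F$. The coset $K_0\,\delta(x_0,x)$ is locally constant in $x\in F$, so it defines a finite partition of $F$ into open and closed subsets. An integral algebra over a strictly henselian local ring is a union of finite algebras, so it has the same idempotents as its closed fiber. Hence the partition extends to $S^+$ after $S$ is replaced by an \'etale neighborhood of $\xi$. We get a locally constant map $e:S^+\to J$ with $e(x)\in K_0\,\delta(x_0,x)$ on $F$. Replace $g$ by $eg$. For $x,y\in F$ the new cocycle lies in
\[K_0\,\delta(x_0,x)\,\delta(x,y)\,\delta(y,x_0)\,K_0=K_0.\]
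The locus where it does not lie in $K_0$ is closed, and its image in $S$ is closed because $S^+\times_SS^+\to S$ is integral. This image misses $\xi$, so we can remove it by shrinking $S$.

\smallskip\noindent\textbf{Claim 3:} In this situation there are a $K_0$-torsor $P$ and a $K_0$-equivariant map $P\to T_h$.\\
Modulo $K_d$ the cocycle is locally constant, so it is a descent datum on the trivial $K_0/K_d$-torsor over $S^+$. Finite \'etale covers satisfy effective descent along finite surjections of noetherian schemes \cite[IX, Th\'eor\`eme 4.12]{SGA1}, and hence along the limit $S^+\to S$ of such surjections. Let $P$ be the perfection of the limit of the descended torsors. The map $K_0\times S^+\to P$ is integral and surjective, and on geometric points it identifies exactly the pairs $(\gamma,x)$ and $(\gamma\delta(x,y),y)$. So the coefficients of $(\gamma,x)\mapsto\gamma g(x)$ are constant on its geometric fibers. The $\cO(P)$-algebra generated by them is therefore reduced, and its spectrum maps to $P$ by a universal homeomorphism. As $P$ is perfect, this algebra equals $\cO(P)$. Thus $\gamma g(x)$ descends to the required map.

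\smallskip
The induced map $J\times^{K_0}P\to T_h$ is an isomorphism. Indeed, after the faithfully flat base change $P\to S^\sharp$ both sides become $J\times P$, by Lemma \ref{lem:aut}.
\end{proof}

\begin{remark}
The idea of first simplifying a family over a finite cover of the base goes back to \cite{OZ} and, for local $G$-shtukas, to \cite{HV12}.
\end{remark}

\section{Global \textit{G}-shtukas and their Newton strata}\label{sec:global}
We now define the spaces occurring in the main theorems and list the foundational results that we quote. Then we describe the source of $\pi$.

\subsection{The moduli spaces}
The bound $\mu_i$ at $c_i$ cuts out a projective closed subscheme $Z_i$ of the affine Grassmannian of $G$, stable under $L^+G$ and under changes of the coordinate. We use nothing else about it. So one may take the conditions on Weyl modules of \cite{Neu} or reduced Schubert varieties. Put $Z=\prod_iZ_i$.

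\begin{definition}
Let $U$ be an open subgroup of the integral points of $\GA$. For an $\cO$-algebra $A$, the groupoid $\cX_U(A)$ consists of $G$-torsors $\mathscr{G}$ on $C_A$ with a $U$-level structure and an isomorphism $\varphi:\sigma^*\mathscr{G}\to\mathscr{G}$ away from the graphs of the $n$ characteristic places. The position of $\mathscr{G}$ relative to $\sigma^*\mathscr{G}$ along the $i$-th graph is required to lie in $Z_i$. The special fiber of $\cX_U$ is $X_U$.
\end{definition}

Suppose that the $\zeta_i$ are nilpotent in $A$. An $H$-torsor on $\Spec A[[z]]$ is the same as a $G$-torsor on the completion $\Spec(\kappa\otimes A)[[z]]$ of $C_A$ along $\Sigma$. So every $x\in\cX_U(A)$ has an associated local shtuka $\cG_x$. This completion is a disjoint union of discs, and the $i$-th graph is the divisor $z=\zeta_i$ in one of them. A local shtuka is \emph{bounded} if $\varphi$ is an isomorphism away from the graphs and satisfies the conditions $Z_i$ along them. In the coordinates $z-\zeta_i$, the bounded modifications of the trivial torsor are classified by $Z(A)$.

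The Rapoport--Zink space $\fM_b$ is the functor on such algebras $A$ which classifies bounded local shtukas $\cG$ with a quasi-isogeny $\rho:\cG\to\cG_b$.

We quote the following results.
\begin{itemize}
\item[(Q1)] $\cX_U$ is a separated Deligne--Mumford stack, locally of finite type over $\cO$. The transition maps in $U$ are finite \'etale, and the preimage of a quasi-compact open substack is a scheme for small $U$. The group $\GA$ acts on the tower by modifications away from $\Sigma$. See \cite[Proposition 2.16]{Var} and \cite[\S\S2, 12]{Laf}.
\item[(Q2)] The set of $\sigma$-conjugacy classes in $LH(\Omega)$ does not depend on the algebraically closed field $\Omega\supset k$, and only finitely many classes contain bounded elements. For the usual partial order, the locus in $X_U$ where the class of $\cG_x$ is $\le[b]$ is closed. Each $J_b$ is the group of points of a reductive group over $\Fq((z))$. See \cite{RR} and \cite{Kot}, and \cite[\S7]{HV11} for equal characteristic.
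\item[(Q3)] For decent $b$, the functor $\fM_b$ is a formal scheme, locally formally of finite type over $\cO$. Its reduced subscheme $M_b$ is the closed locus of all $gL^+H$ in $LH/L^+H$ for which $g^{-1}b\sigma(g)$ is bounded. See \cite[Theorem 6.3]{HV11} and \cite[Theorem 4.18]{AH}.
\item[(Q4)] $J_b$ has finitely many orbits on the irreducible components of $M_b$. This is the finiteness theorem of Rapoport and Zink \cite{RZ}, in the form of the main theorem of \cite{HaVi}.
\item[(Q5)] A $G$-torsor on $C_A$ is the same as a $G$-torsor on $(C\setminus\Sigma)_A$, a $G$-torsor over $(\kappa\otimes A)[[z]]$, and an isomorphism between them over $(\kappa\otimes A)((z))$. See \cite{BL} and \cite[\S1.4]{Zhu17}.
\end{itemize}
The results (Q1)--(Q3) are needed even to state the main theorems. As in \cite{Neu}, the finiteness theorem (Q4) gives the surjectivity in Main Theorem \ref{main1}b), and we use it for nothing else.

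\begin{assumption}\label{ass:b}
For each class occurring in $X_U$ we fix a decent representative $b\in LH(E)$ such that $\cG_b$ is bounded. The reduced locally closed substack of $X_U$ where the class is $[b]$ is the Newton stratum $\cN^b_U$.
\end{assumption}

\begin{remark}
In \cite{Neu} the element $b$ is a fundamental alcove, which has to be bounded for the Igusa variety to be nonempty. Any decent bounded representative will do for us. One exists for large $E$: each class contains a decent element $b_0$, for instance a fundamental alcove \cite[Theorem 6.5]{Vie}. If $g^{-1}b_0\sigma(g)$ is bounded, we may move $g\in LH(k)$ inside $gL^+H$ so that its coefficients lie in a finite field. Then $g^{-1}b_0\sigma(g)$ is decent for large $E$ by \eqref{eq:iterate}.
\end{remark}

\subsection{The uniformization morphism}
Until Section \ref{sec:cohom} we fix $b$ and $U$ and drop them from the notation.

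\begin{definition}
For a perfect $E$-algebra $A$, let $T(A)$ be the groupoid of pairs $(x,\rho)$, where $x\in X(A)$ and $\rho:\cG_x\to\cG_b$ is a quasi-isogeny. The group $J$ acts on $T$ through $\rho$. The Igusa variety $\Ig\subset T$ is the locus where $\rho$ is an isomorphism.
\end{definition}

\begin{proposition}\label{prop:glue}
The group $J$ acts on $\Ig$, and there is a $J$-equivariant isomorphism $T\cong M^\sharp\times\Ig$ under which $\pi$ becomes the map $(x,\rho)\mapsto x$.
\end{proposition}

\begin{proof}
By (Q5), a point $x\in X(A)$ is a triple $(y,\cG,\beta)$. Here $y$ is a $G$-torsor on $(C\setminus\Sigma)_A$ with Frobenius isomorphism and level structure, $\cG$ is a bounded local shtuka, and $\beta:y\to\cG$ is a Frobenius-equivariant isomorphism over the punctured discs. Hence $\Ig$ classifies pairs $(y,\alpha)$, where $\alpha:y\to\cG_b$ is such an isomorphism, and $J$ acts through $\alpha$. The required isomorphism is
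\[(y,\cG,\beta,\rho)\longmapsto\bigl((\cG,\rho),\,(y,\rho\beta)\bigr).\]
Its inverse glues $y$ to $\cG$ along $\rho^{-1}\alpha$, which is the definition of $\pi$.
\end{proof}

\section{Igusa varieties and the covering of a Newton stratum}\label{sec:cover}
We deduce Main Theorem \ref{main1} from Theorem \ref{thm:torsor}. All coverings at finite level will be open or closed parts of the quotients $K_d\bs T$.

\subsection{The covering at infinite level}
\begin{proposition}\label{prop:quot}
a) The map $T\to X^\sharp$ factors through $\cN^\sharp$, and $T\to\cN^\sharp$ is a pro-\'etale $J$-torsor.\\
b) Let $K\subset J$ be a compact open subgroup. \'Etale locally on $\cN$, the quotient $K\bs T$ is a disjoint union of finite \'etale covers of $\cN^\sharp$. In particular $K\bs T\to\cN^\sharp$ is representable, separated, \'etale and surjective.
\end{proposition}

\begin{proof}
The map factors because perfect rings are reduced. Cover $\cN$ by affine \'etale charts $S$ on which the universal local shtuka has the form $\cG_h$. Over such a chart $T$ is $T_h$. By Theorem \ref{thm:torsor} we may assume that $T_h=J\times^{K_0}P$, and then
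\[K\bs T_h=\coprod_{\gamma\in K\bs J/K_0}(K_0\cap\gamma^{-1}K\gamma)\bs P.\qedhere\]
\end{proof}

\subsection{Finite and \'etale coverings}
For $\theta\geq0$ let $M_\theta\subset M$ be the reduced closed subscheme of those $gL^+H$ for which the matrices $z^\theta g$ and $z^\theta g^{-1}$ have no poles. Let $M^\circ_\theta$ be its interior in $M$. Both are stable under $K_0$. The schemes $M_\theta$ are projective, and every quasi-compact open subscheme of $M$ lies in one of them. Hence each $M_\theta$ lies in some $M^\circ_{\theta'}$.

For $d\geq2\theta$ the group $K_d$ acts trivially on $M_\theta$, because $g^{-1}\gamma g=1+g^{-1}(\gamma-1)g$ has no poles for $\gamma\in K_d$. Put $\Ig_d=K_d\bs\Ig$. Then $K_d\bs(M^\sharp_\theta\times\Ig)=M^\sharp_\theta\times\Ig_d$, so $\pi$ induces morphisms
\[\pi_{\theta,d}:M_\theta^\sharp\times\Ig_d\to\cN^\sharp\qquad\text{and}\qquad\pi^\circ_{\theta,d}:M_\theta^{\circ\,\sharp}\times\Ig_d\to\cN^\sharp .\]

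\begin{theorem}\label{thm:cover}
Let $d\geq2\theta$.\\
a) $\pi^\circ_{\theta,d}$ is \'etale and $\pi_{\theta,d}$ is finite.\\
b) Both are surjective if $\theta$ is large.\\
c) The central leaf, that is the locus of geometric points $x$ with $\cG_x\cong\cG_b$, is closed in $\cN$. Its perfection is $\Ig_0$. The map $\Ig_d\to\Ig_0$ is a finite \'etale $K_0/K_d$-torsor, and $\Ig=\varprojlim_d\Ig_d$.
\end{theorem}

\begin{proof}
a) By Proposition \ref{prop:glue}, $M_\theta^{\circ\,\sharp}\times\Ig$ is open and $M_\theta^\sharp\times\Ig$ is closed in $T$. So their quotients are open, respectively closed, in $K_d\bs T$. The first is therefore \'etale over $\cN^\sharp$ by Proposition \ref{prop:quot}.

For the second, work over an affine chart as in the proof of that proposition. There $M_\theta^\sharp\times\Ig$ is the part of $T_h$ on which $z^\theta g^{\pm1}$ has no poles. This is an affine scheme, defined by equations in the coefficients of $g$. Its quotient is thus quasi-compact and meets only finitely many of the finite \'etale pieces of $K_d\bs T_h$. Being closed in their union, it is finite over the chart.

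b) By (Q4), the $J$-translates of $M^\circ_\theta$ cover $M$ for large $\theta$. Each geometric fiber of $T\to\cN^\sharp$ is a $J$-orbit, so it meets $M_\theta^{\circ\,\sharp}\times\Ig$.

c) Since $M_0$ is a point, $\Ig_0\to\cN^\sharp$ is finite by a). Its image is the central leaf. Two isomorphisms $\cG_x\to\cG_b$ at a geometric point differ by an element of $K_0$, so the map is a universal homeomorphism onto its image. Hence it identifies $\Ig_0$ with the perfection of the leaf. The remaining assertions hold because $T\to K_0\bs T$ is a $K_0$-torsor.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Part a) follows from Propositions \ref{prop:glue} and \ref{prop:quot}a). For b), choose large $\theta_1<\theta_2<\cdots$ with
\[M^\circ_{\theta_1}\subset M_{\theta_1}\subset M^\circ_{\theta_2}\subset M_{\theta_2}\subset\cdots.\]
These subschemes exhaust $M$. Over each of them $\pi$ is the limit in $d$ of the maps $\pi^\circ_{\theta_j,d}$, respectively $\pi_{\theta_j,d}$. By Theorem \ref{thm:cover} these are surjective and alternately \'etale and finite.
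\end{proof}

\begin{remark}
In \cite{Neu} the finite levels are introduced through truncated isomorphisms, as another tower of finite \'etale covers of the central leaf with limit $\Ig$. Two such towers are cofinal in each other over every quasi-compact open part of the leaf. So $\varinjlim_dH^f_c(\Ig_d,\Ql)$ does not depend on the tower.
\end{remark}

\section{Lifting to formal schemes}\label{sec:formal}
We show that the formal schemes in question are locally completions of constant families over $\cO$. Their nearby cycles are therefore trivial.

\subsection{Local models}
\begin{lemma}\label{lem:model}
Let $\fY$ be $\fM_b$ or the completion of $\cX$ along $X$. Then $\fY$ is \'etale locally isomorphic over $\cO$ to the completion of $Z'\times\Spec\cO$ along a closed subscheme of its special fiber, where $Z'$ is \'etale over $Z$. In particular $M$ and $X$ have dimension at most $\dim Z$.
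\end{lemma}

\begin{proof}
We follow the method of \cite[Theorem 2.20]{Var}. By smoothness of $H$, we can cover $\fY$ by affine \'etale charts $\fY'$ on which the torsor $\cG$ of the universal local shtuka is trivial. Fix a trivialization. It also trivializes $\sigma^*\cG$, so $\varphi$ presents $\cG$ as a bounded modification of the trivial torsor. This defines $f:\fY'\to Z\times\Spf\cO$.

We claim that $f$ is formally \'etale. Let $A\to A_0$ be a surjection with kernel of square zero, and let $y_0\in\fY'(A_0)$. The Frobenius of $A$ factors through a map $\sigma_0:A_0\to A$. So for every lift of $y_0$, the Frobenius pullback of its torsor is the pullback $\mathcal{F}$ of the torsor of $y_0$ along $\sigma_0$. Thus $\mathcal{F}$ and its trivialization over the discs do not depend on the lift. Lifting the shtuka of $y_0$ is therefore the same as lifting its Frobenius map to a bounded modification of $\mathcal{F}$. This is the same as lifting $f(y_0)$ to $Z(A)$, by (Q5) in the global case. The remaining data lift uniquely: the level structure by (Q1), and the quasi-isogeny $\rho_0$ by the forced formula
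\begin{equation}\label{eq:rigid}
\rho=b\circ\sigma_0^*(\rho_0)\circ\varphi^{-1}.
\end{equation}
This proves the claim.

The reduced subscheme $Y'$ of $\fY'$ is now unramified and of finite type over $Z$. After shrinking, it is a closed subscheme of an affine \'etale $Z$-scheme $Z'$ \cite[Corollaire 18.4.7]{EGA}. Then $f$ lifts to a formally \'etale map $f'$ from $\fY'$ to the completion of $Z'\times\Spec\cO$ along $Y'$. Source and target are unions of nilpotent thickenings of $Y'$. So the identity of $Y'$ extends to a section of $f'$, and by uniqueness of lifts this section is inverse to $f'$.
\end{proof}

\subsection{Nearby cycles}\label{sec:nearby}
The nearby cycles of \cite{SGA7} and \cite{Ber} are defined over a trait. We therefore pull everything back along a local homomorphism $\cO\to E[[t]]$ of $E$-algebras, and let $\bar\eta$ be the geometric generic point of this trait. If the images of the $\zeta_i$ are algebraically independent over $E$, then $\bar\eta$ is a geometric generic point of $C^n$. What follows holds for every choice of the homomorphism.

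The formal model of $M$ is $\fM_b$. The formal model of $\Ig_d$ is the product of $\Spf\cO$ with the finite \'etale cover of the reduced central leaf whose perfection is $\Ig_d$.

\begin{remark}\label{rem:formalIg}
In \cite[\S6.1]{Neu} the formal Igusa varieties are defined by asking that the local shtuka over an $\cO$-algebra be isomorphic to $\cG_b$. This cannot be meant literally. For $G=\mathbb{G}_m$ and $b=z$, boundedness would give $(z)=(z-\zeta)$, hence $\zeta=0$ and an empty generic fiber. One has to lift $\cG_b$ to a bounded local shtuka over $\Spf\cO$, for example by substituting $z-\zeta_i$ for $z$ in $b$. By \eqref{eq:rigid}, every such lift is canonically quasi-isogenous to $\cG_b$. So, as in Proposition \ref{prop:glue}, the resulting Igusa variety of infinite level classifies pairs $(y,\alpha)$, and the $\zeta_i$ do not occur in these data. It is the constant deformation, which explains our definition. Smooth formal models, as in Mantovan's work, have the same nearby cycles.
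\end{remark}

\begin{proposition}\label{prop:nearby}
The canonical map $\Zm\to\RPsi\,\Zm$ is an isomorphism on $M$ and on $\Ig_d$. The same holds on $X$ for the nearby cycles $R\Psi\,\Zm$ of $\cX$.
\end{proposition}

\begin{proof}
We use two general theorems. First, the constant sheaf on a scheme $Z'$ of finite type over a field is universally locally acyclic \cite[Corollaire 2.16]{Del}. So $R\Psi\,\Zm=\Zm$ for $Z'\times\Spec E[[t]]$. Second, for a scheme of finite type over $E[[t]]$ and a subscheme $Y'$ of its special fiber, the restriction of $R\Psi\,\Zm$ to $Y'$ is the complex $\RPsi\,\Zm$ of the completion along $Y'$ \cite[Theorem 3.1]{Ber}.

Together they show that $\RPsi\,\Zm=\Zm$ for every completion of a constant family. The assertion is \'etale local, so this applies to $\Ig_d$ and, by Lemma \ref{lem:model}, to $\fM_b$ and to the completion of $\cX$. The second theorem, applied to $\cX$, gives the last assertion.
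\end{proof}

\section{Representations in cohomology}\label{sec:cohom}
We first compute the cohomology of one Newton stratum, and then add up the strata and pass to the generic fiber.

Cohomology is taken after base change to $k$ and has coefficients in $\Ql$. For a stack which is not quasi-compact, $H^j_c$ is the direct limit of the $\ell$-adic cohomology of its quasi-compact open substacks. It is contravariant for finite maps and, through the trace, covariant for representable separated \'etale maps. It does not change under perfection, so we drop $\sharp$.

\subsection{Cohomology of a Newton stratum}
Write $H_a(J,-)$ for the left derived functors of coinvariants on smooth $\Ql$-representations of $J$. We recall three standard facts, which use that $J$ is the group of points of a reductive group.
\begin{itemize}
\item $J$ is unimodular. We fix the Haar measure with $\vol(K_0)=1$.
\item Representations compactly induced from compact open subgroups are projective, and they stay so after tensoring with any smooth representation. Hence $H_a(J,W\otimes W')=\Tor_a^{\cH(J)}(W,W')$.
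\item $H_a(J,-)=0$ for large $a$, because the cellular chains of the extended Bruhat--Tits building form a finite projective resolution of $\Ql$.
\end{itemize}
Put $H^j_c(T)=\varinjlim_KH^j_c(K\bs T)$ and $H^f_c(\Ig)=\varinjlim_dH^f_c(\Ig_d)$. These are smooth representations of $J$, and $H^j_c(T)^K=H^j_c(K\bs T)$.

\begin{lemma}\label{lem:kunneth}
There is a $J$-equivariant isomorphism $H^j_c(T)\cong\bigoplus_{e+f=j}H^e_c(M)\otimes H^f_c(\Ig)$.
\end{lemma}

\begin{proof}
Consider pairs $(M',K)$, where $M'\subset M$ is quasi-compact and open and $K$ is a small compact open subgroup acting trivially on $M'$. The pairs $(M^\circ_\theta,K_d)$ with $d\geq2\theta$ are cofinal. By Proposition \ref{prop:glue}, $H^j_c(T)$ is the direct limit of the groups $H^j_c(M'\times K\bs\Ig)$. Apply the K\"unneth formula to each of them. An element $\gamma\in J$ acts through the product maps $M'\times K\bs\Ig\to\gamma M'\times\gamma K\gamma^{-1}\bs\Ig$, so the result is equivariant.
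\end{proof}

\begin{theorem}\label{thm:ss}
There is a $\GA\times\Gamma_E$-equivariant spectral sequence with finitely many nonzero terms
\[E_2^{-a,j}=\bigoplus_{e+f=j}\Tor_a^{\cH(J_b)}\Bigl(H^e_c(M_b),\varinjlim_UH^f_c(\Ig^b_U)\Bigr)\ \Longrightarrow\ \varinjlim_UH_c^{j-a}(\cN^b_U).\]
\end{theorem}

\begin{proof}
We fix $U$ at first. For a $J$-set $\Delta$ with compact open stabilizers put $T_\Delta=J\bs(T\times\Delta)$. Then $T_{J/K}=K\bs T$. By Proposition \ref{prop:quot}, $T_\Delta$ is separated and \'etale over $\cN$, and $\Delta\mapsto T_\Delta$ turns products into fiber products over $\cN$.

\smallskip\noindent\textbf{Claim:} $(H^j_c(T)\otimes\Ql[\Delta])_J\cong H^j_c(T_\Delta)$, naturally in $\Delta$.\\
Given $v\in H^j_c(T)$ and $\delta\in\Delta$, choose a compact open $K$ fixing both. Let $p_\delta:K\bs T\to T_\Delta$ be the map $t\mapsto[t,\delta]$, and send $v\otimes\delta$ to $\vol(K)\,(p_\delta)_!\,v$. This does not depend on $K$, because pullback followed by trace is multiplication by the degree. It is $J$-invariant by unimodularity, and natural in $\Delta$ by transitivity of traces. To see that it is bijective we may take $\Delta=J/K$. Then the source is $H^j_c(T)_K\cong H^j_c(T)^K$, and the map is multiplication by $\vol(K)$. This proves the claim.

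\smallskip
Now take the \'etale cover $Y=K_0\bs T\to\cN$. Its $(a+1)$-fold fiber product is $p_a:T_{\Delta_a}\to\cN$ with $\Delta_a=(J/K_0)^{a+1}$. The \v{C}ech complex
\[\cdots\to(p_1)_!\Ql\to(p_0)_!\Ql\to\Ql\to0\]
is exact, since each stalk is the augmented chain complex of a simplex. It gives a spectral sequence
\[E_1^{-a,j}=H^j_c(T_{\Delta_a})=(H^j_c(T)\otimes\Ql[\Delta_a])_J\ \Longrightarrow\ H_c^{j-a}(\cN).\]
To stay with constructible sheaves, one forms it for each quasi-compact open $Y'\subset Y$, viewed as a cover of its image, and passes to the direct limit. It is concentrated in $0\le j\le2\dim Z$ by Lemma \ref{lem:model}. The complex $\Ql[\Delta_\bullet]$ is a projective resolution of $\Ql$, so $E_2^{-a,j}=H_a(J,H^j_c(T))$. By Lemma \ref{lem:kunneth} this is the stated sum of Tor groups at level $U$. It vanishes for $a$ beyond a bound independent of $U$.

All spaces and the action of $J$ are defined over $E$, so the construction commutes with $\Gamma_E$. The transition maps in $U$ and the action of $\GA$ are finite \'etale and do not change the local shtuka. So they lift to $T$ with cartesian squares, and under Proposition \ref{prop:glue} they act only on the factor $\Ig$. Pullback along them commutes with traces. It remains to take the direct limit over $U$.
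\end{proof}

\subsection{The product formula}\label{sec:final}
We prove Main Theorem \ref{main2} in the following precise sense. Both sums have finitely many nonzero terms, and each term has a canonical finite filtration by subrepresentations. After canonically isomorphic pairs of opposite sign are cancelled, the graded pieces of the second sum are those of the first, with the same signs. In particular the sums agree in the Grothendieck group of every Serre subcategory that contains the Tor groups.

\begin{proof}[Proof of Main Theorem \ref{main2}]
By Proposition \ref{prop:nearby} the complexes $\RPsi\Ql$ in the statement are $\Ql$. The identification is the canonical map, so it respects all group actions.

By the hypothesis and (Q1), each $\cX_U$ is a disjoint union of proper stacks, and each of these is a finite quotient of a proper scheme at a deeper level. Proper base change \cite[XIII, 2.1.8]{SGA7} and Proposition \ref{prop:nearby} give
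\begin{equation}\label{eq:sp}
H^i_c(\cX_{U,\bar\eta})\cong H^i_c(X_U,R\Psi\Ql)=H^i_c(X_U).
\end{equation}
This isomorphism is compatible with the transition maps and with $\GA$. It also shows that the Galois group of $E((t))$ acts on the left side through $\Gamma_E$. So the first sum is the alternating sum of the groups $\varinjlim_UH^i_c(X_U)$.

Let $X_U^{(m)}$ be the union of the Newton strata of height at most $m$ in the finite partially ordered set of (Q2). It is closed, and $X_U^{(m)}\setminus X_U^{(m-1)}$ is the topological disjoint union of the strata of height $m$. This gives finitely many long exact sequences
\[\cdots\to\bigoplus_{b\text{ of height }m}H^i_c(\cN_U^b)\to H^i_c(X_U^{(m)})\to H^i_c(X_U^{(m-1)})\to\cdots,\]
whose direct limits over $U$ are $\GA\times\Gamma_E$-equivariant.

Now start from the terms of the second sum. They make up the $E_2$-pages in Theorem \ref{thm:ss}, and their sign is the parity of the total degree. Run through the finitely many pages, and then through the long exact sequences. At each step one discards the coimage and the image of a differential or of a connecting map, which are isomorphic and have opposite signs. The remaining subquotients form the next terms or are graded pieces of them. One ends with the groups $\varinjlim_UH^i_c(X_U)$, which proves the theorem.
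\end{proof}

\begin{remark}
Properness is used only in \eqref{eq:sp}. So the formula holds for the cohomology of the special fiber without any hypothesis. Specialization isomorphisms for Satake sheaves on non-proper stacks of shtukas have been proved by Xue \cite{Xue} and by Eteve and Xue \cite{EX}. These results are much deeper than anything above, and we have not used them.
\end{remark}

\end{document}
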